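\documentclass[a4paper, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Vp}{V^{\mathrm{per}}}
\DeclareMathOperator\supp{supp}

\title[The minimisers of a discrete dislocation energy]{The minimisers of a discrete dislocation energy:\\ exact walls for any number of dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that positive edge dislocations form exact vertical walls already at the discrete level. For a quadratic confinement and for every $n$, the energy of $n$ dislocations in the plane has a unique minimiser, which lies on the vertical axis, at the zeros of a Hermite polynomial. The semi-circle law of Mora, Rondi and Scardia is the limit of this result as $n\to\infty$. For a general confinement, we show that the equilibrium measure is a wall if and only if the discrete minimisers lie on that wall for every $n$. We also prove that the Hermite wall survives a reduction of the anisotropy of order $n^{-2/3}$, and no larger one. In the periodic setting we show that the equispaced wall is optimal, as conjectured by Grabner and Theil.
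\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine, for every $n\geq2$, the minimiser of the discrete energy
\begin{equation}\label{de}
w_n(X)=\sum_{i\neq j}V(x^i-x^j)+n\sum_i|x^i|^2,\qquad X=(x^1,\dots,x^n)\in(\R^2)^n,
\end{equation}
where the first sum runs over ordered pairs and $V=V_1$ belongs to the family
\begin{equation}\label{Valpha}
V_\alpha(x)=-\log|x|+\alpha\frac{x_1^2}{|x|^2},\qquad x=(x_1,x_2),\qquad V_\alpha(0)=+\infty.
\end{equation}
This is the energy of $n$ confined edge dislocations with Burgers vector $\mathbf{e_1}$.

Such dislocations have long been expected to line up in vertical walls. Mora, Rondi and Scardia \cite{MRS} confirmed this for the mean-field limit of $w_n/n^2$, that is, for the functional
\begin{equation}\label{ce}
I(\mu)=\iint V(x-y)\,d\mu(x)\,d\mu(y)+\int|x|^2\,d\mu(x)
\end{equation}
on probability measures. They showed that its only minimiser is the semi-circle law
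$$
m_1=\delta_0\otimes\tfrac1\pi\sqrt{(2-x_2^2)_+}\,dx_2,\qquad\text{with}\quad I(m_1)=\tfrac34+\tfrac12\log2 .
$$
Their theorem has been extended in several directions. For the kernel $V_\alpha$, the minimiser is uniform on a solid ellipse if $|\alpha|<1$, and is $m_1$ if $\alpha\geq1$ \cite{CMMRSV}. Carrillo and Shu \cite{CS} treated general planar anisotropies with non-negative Fourier transform, and higher dimensions are studied in \cite{MMRSV, FMMRSV}. We refer to \cite{Mo} for a survey.

All these results concern measures. For the minimisers of $w_n$ they give the convergence of the empirical measures to $m_1$. This is compatible with a thin cloud, or with several nearby walls, and does not place a single dislocation on the axis. The closest discrete result we know of is due to Grabner and Theil \cite{GT}. In a periodic setting they proved that the equispaced wall is optimal up to an error of order $n$ in the energy, and conjectured that there is no error.

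Here we prove the wall conjecture in its exact, discrete form.

\subsection{Our approach and main results}
Let $H_n$ be the Hermite polynomial of degree $n$ for the weight $e^{-t^2}$, and let $h_1<\dots<h_n$ be the zeros of $t\mapsto H_n(\sqrt n\,t)$. We call
$$
X_n:=\big((0,h_1),\dots,(0,h_n)\big)
$$
the \emph{Hermite wall}. Uniqueness of a configuration is always meant up to relabelling.

\begin{theorem}\label{thm:hermite}
For every $n\geq2$ the Hermite wall is the unique minimiser of $w_n$, and
\begin{equation}\label{value}
w_n(X_n)=\frac{n(n-1)}2\big(1+\log(2n)\big)-\sum_{k=1}^nk\log k .
\end{equation}
Moreover, there is a universal constant $c>0$ such that
\begin{equation}\label{cubic}
w_n(X)-w_n(X_n)\geq c\,n\sum_i\min\{|x_1^i|,1\}^3\qquad\text{for every }X\in(\R^2)^n.
\end{equation}
\end{theorem}

The main theorem of \cite{MRS} follows, in a quantitative form, by letting $n\to\infty$ (see Remark~\ref{rmk:MRS}). The proof rests on the two identities
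\begin{equation}\label{key}
V(x)=-\int_\R\log|x_2+sx_1|\,\frac{2\,ds}{\pi(1+s^2)^2},\qquad
|x|^2=\int_\R(x_2+sx_1)^2\,\frac{2\,ds}{\pi(1+s^2)^2}.
\end{equation}
The idea of writing an anisotropic kernel as an average of one-dimensional kernels is due to Carrillo and Shu \cite{CS}, who used it to identify continuum minimisers. Our observation is that in \eqref{key} the \emph{same} probability measure represents the interaction and the confinement. Hence the energy of any configuration is an average of the energies of its oblique projections onto the vertical axis, and on the axis the problem is classical.

For other confinements the second identity in \eqref{key} is lost. Nevertheless, the mean-field problem always decides whether the discrete minimisers are walls. We prove this for all kernels of the form
\begin{equation}\label{W}
W(x)=-\int_\R\log|x_2+sx_1|\,\rho(s)\,ds,\qquad \rho\geq0,\quad\int_\R\rho\,ds=1,\quad\sup_{s}\,(1+s^2)\rho(s)<+\infty .
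\end{equation}
This class contains $V_\alpha$ for $|\alpha|\leq1$. Up to additive constants, it contains every kernel $-\log|x|+\kappa(x/|x|)$, with $\kappa$ smooth and even, whose Fourier transform is non-negative away from the origin (see \cite[Sections~2 and~7]{CS}).

Let $E\subset\R^2$ be a non-empty closed set, none of whose connected components is a single point. Let $Q:E\to\R$ be continuous, with $Q(x)-2\log|x|\to+\infty$ as $|x|\to\infty$ if $E$ is unbounded, and set $Q=+\infty$ outside $E$. We denote by $w_n^Q$ and $I^Q$ the energies \eqref{de} and \eqref{ce} with $W$ in place of $V$ and $Q$ in place of $|x|^2$.

\begin{theorem}\label{thm:general}
Let $W$ and $Q$ be as above, and let $\ell$ be a vertical line. The following are equivalent:
\begin{itemize}
\item[(i)] $I^Q$ has a minimiser supported on $\ell$;
\item[(ii)] for every $n\geq2$, $w_n^Q$ has a minimiser lying on $\ell$;
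\item[(iii)] for infinitely many $n$, $w_n^Q$ has a minimiser lying on $\ell$.
\end{itemize}
If these conditions hold and $\rho$ has unbounded support, as is the case for $W=V$, then for every $n\geq 2$ all the minimisers of $w_n^Q$ lie on $\ell$.
\end{theorem}

Among power laws, the quadratic confinement is exactly the borderline case.

\begin{corollary}\label{cor:power}
Let $W=V$, $E=\R^2$, and $Q(x)=|x|^\gamma$. If $0<\gamma\leq2$, then the minimiser of $I^Q$ and all the minimisers of $w_n^Q$, $n\geq2$, lie on the vertical axis. If $\gamma>2$, then the minimiser of $I^Q$ does not lie on a vertical line, and for $n$ large neither does any minimiser of $w_n^Q$.
\end{corollary}

Next we return to the quadratic confinement and vary the anisotropy. Let $w_{n,\alpha}$ be the energy \eqref{de} with $V_\alpha$ in place of $V$. In the mean-field limit the wall is lost as soon as $\alpha<1$. For finite $n$ it persists below $\alpha=1$, and we find the optimal order of this effect.

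\begin{theorem}\label{thm:threshold}
There exist universal constants $c,C>0$ and numbers $\alpha_n\in[0,1)$, $n\geq2$, with
$$
c\,n^{-2/3}\leq1-\alpha_n\leq C\,n^{-2/3},
$$
such that the following holds. If $\alpha>\alpha_n$, the Hermite wall is the unique minimiser of $w_{n,\alpha}$. If $\alpha<\alpha_n$, no minimiser of $w_{n,\alpha}$ lies on a vertical line.
\end{theorem}

For the lower bound we view the slope $s$ in \eqref{key} as a time. The projected points then move along the axis with constant velocities, and we estimate the cost of their collisions. For the upper bound we split the wall into two arcs at distance of order $n^{-1/3}$.

Finally, on the cylinder $\R\times(\R/2\pi\Z)$ consider the kernel of \cite{GT},
$$
\Vp_\alpha(x)=\frac12\left(\frac{\alpha\,x_1\sinh x_1}{\cosh x_1-\cos x_2}-\log\big(2(\cosh x_1-\cos x_2)\big)+(1-\alpha)|x_1|\right).
$$
For $\alpha=1$ this is the vertical periodisation of $V$, which underlies the Read--Shockley law for grain boundaries.

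\begin{theorem}\label{thm:periodic}
Let $|\alpha|\leq1$ and $n\geq2$. For any distinct points $x^1,\dots,x^n$ of the cylinder,
$$
\sum_{i\neq j}\Vp_\alpha(x^i-x^j)\geq-n\log n,
$$
with equality if and only if the points are equally spaced on a circle $\{x_1=\mathrm{const.}\}$.
\end{theorem}

This proves \cite[Conjecture~2.4]{GT}. The lower bound obtained in that paper is $-n\log n-(1-\log2)n$.

\subsection{Discussion}
The continuum results above use the convexity of the energy along linear interpolations of measures, which makes the Euler--Lagrange conditions sufficient for minimality. The empirical measures of $n$ points do not form a convex set, so this route is closed for $w_n$. Projections, on the other hand, preserve the number of points. This is why the sign of the Fourier transform, in the form $\rho\geq0$, remains useful at the discrete level. Without a sign condition Theorem~\ref{thm:general} is false (see Remark~\ref{rmk:sign}).

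The stability of walls under other external fields was raised as a question in \cite{MRS}. Corollary~\ref{cor:power} answers it for power laws, and Theorem~\ref{thm:general} shows that the discrete and the continuum versions of the question always have the same answer.

\subsubsection{Extensions and open questions}
Theorem~\ref{thm:threshold} gives only the order of $1-\alpha_n$. We do not know whether $n^{2/3}(1-\alpha_n)$ converges, nor whether the minimisers just below $\alpha_n$ consist of two walls, as our competitor does. Dislocations of both signs are not treated here.

\subsection{Plan of the paper}
Section~\ref{sec:2} contains the averaging formulas and the proofs of Theorems~\ref{thm:hermite} and~\ref{thm:periodic}. Theorem~\ref{thm:general} and Corollary~\ref{cor:power} are proved in Section~\ref{sec:3}, and Theorem~\ref{thm:threshold} in Section~\ref{sec:4}.

\section{Characterisation of the minimiser of $w_n$: The Hermite wall}\label{sec:2}

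Throughout the paper we write $x^i=(a_i,b_i)$, and we denote the projections of $X$ by
$$
t(s)=(t_1(s),\dots,t_n(s)),\qquad t_i(s):=b_i+sa_i,\qquad s\in\R .
$$
For any vector $u$ we set $u_{ij}:=u_i-u_j$. If the points $x^i$ are distinct, then so are the entries of $t(s)$, for all but finitely many $s$.

\subsection{The averaging formulas}
For $y>0$ let $P_y(s):=\frac{y}{\pi(y^2+s^2)}$ be the Poisson kernel, and set
\begin{equation}\label{palpha}
p_\alpha(s):=(1-\alpha\,\partial_y)P_y(s)\big|_{y=1}=\frac{(1+\alpha)+(1-\alpha)s^2}{\pi(1+s^2)^2}.
\end{equation}
For $|\alpha|\leq1$ this is a probability density, and it is positive for $s\neq0$.

\begin{lemma}\label{lem:average}
Let $|\alpha|\leq1$. For every $x\in\R^2$,
\begin{align}
V_\alpha(x)&=-\int_\R\log|x_2+sx_1|\,p_\alpha(s)\,ds,\label{avV}\\
\Vp_\alpha(x)&=-\int_\R\log\Big|2\sin\frac{x_2+sx_1}2\Big|\,p_\alpha(s)\,ds,\label{avper}\\
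|x|^2&=\int_\R(x_2+sx_1)^2\,p_1(s)\,ds.\label{avQ}
\end{align}
\end{lemma}

\begin{proof}
The case $x_1=0$ is immediate, so let $x_1\neq0$. The Poisson formula for the logarithm gives
$$
-\int_\R\log|x_2+sx_1|\,P_y(s)\,ds=-\frac12\log(x_2^2+y^2x_1^2).
$$
The series $-\log|2\sin(t/2)|=\sum_{k\geq1}k^{-1}\cos kt$ converges in $L^2$ of a period, and $\int e^{\ii\xi s}P_y(s)\,ds=e^{-y|\xi|}$. Hence
\begin{align*}
-\int_\R\log\Big|2\sin\frac{x_2+sx_1}2\Big|\,P_y(s)\,ds&=\sum_{k\geq1}\frac{e^{-ky|x_1|}}k\cos kx_2\\
&=-\frac12\log\big(2(\cosh(yx_1)-\cos x_2)\big)+\frac{y|x_1|}2 .
\end{align*}
Since $|\partial_yP_y|\leq P_y/y$, we may differentiate under the integral sign. Applying $1-\alpha\,\partial_y$ at $y=1$ to these two formulas yields \eqref{avV} and \eqref{avper}. Finally, \eqref{avQ} holds because $p_1$ is even and $\int s^2p_1(s)\,ds=1$.
\end{proof}

\subsection{The problem on the axis}
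For $t\in\R^n$ let
$$
e_n(t):=-\sum_{i\neq j}\log|t_{ij}|+n\sum_it_i^2,\qquad D(t):=e_n(t)-e_n(h),
$$
where $h=(h_1,\dots,h_n)$. The minimality of $h$ for $e_n$ goes back to Stieltjes and Schur (see \cite[Section~6.7]{Sz}). The next lemma records this classical fact with its exact remainder. We set $\phi(u):=u-1-\log u$ for $u>0$, so that $\phi\geq0$.

\begin{lemma}\label{lem:1d}
We have
\begin{equation}\label{spacing}
|h_i|\leq\sqrt2,\qquad|h_i-h_j|\geq\frac{|i-j|}n,
\end{equation}
and $e_n(h)$ equals the right-hand side of \eqref{value}. If $t\in\R^n$ has distinct entries and $k\in\R^n$ is the rearrangement of $h$ ordered in the same way as $t$, then
\begin{equation}\label{remainder}
D(t)=\sum_{i\neq j}\phi\Big(\frac{t_{ij}}{k_{ij}}\Big)+n\sum_i(t_i-k_i)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_i=\sqrt n\,h_i$ be the zeros of $H_n$. At $\zeta_i$ we have
$$
\frac{H_n''}{H_n'}=2\sum_{j:\,j\neq i}\frac1{\zeta_{ij}},\qquad
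\frac{H_n'''}{H_n'}=3\Big(\sum_{j:\,j\neq i}\frac1{\zeta_{ij}}\Big)^2-3\sum_{j:\,j\neq i}\frac1{\zeta_{ij}^2}.
$$
By the equation $H_n''-2\zeta H_n'+2nH_n=0$ and its derivative, these ratios equal $2\zeta_i$ and $4\zeta_i^2-2(n-1)$. We obtain the well-known identities
\begin{equation}\label{stieltjes}
\sum_{j:\,j\neq i}\frac1{h_{ij}}=nh_i,\qquad 3\sum_{j:\,j\neq i}\frac1{\zeta_{ij}^2}=2(n-1)-\zeta_i^2 .
\end{equation}
The second one gives $\zeta_i^2\leq2n$ and $\zeta_{ij}^2\geq1/n$ for $i\ne j$, whence \eqref{spacing}. The first one gives $n\sum_ih_i^2=n(n-1)/2$. The value of $e_n(h)$ then follows from the discriminant formula (see \cite[Section~6.71]{Sz})
$$
\prod_{i<j}\zeta_{ij}^2=2^{-n(n-1)/2}\prod_{m=1}^nm^m .
$$

Let now $u:=t-k$. By \eqref{stieltjes},
$$
\sum_{i\neq j}\Big(\frac{t_{ij}}{k_{ij}}-1\Big)=\sum_{i\neq j}\frac{u_i-u_j}{k_{ij}}=2n\sum_iu_ik_i=n\sum_i\big(t_i^2-k_i^2-u_i^2\big).
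$$
Subtracting $\sum_{i\neq j}\log(t_{ij}/k_{ij})$ from both sides gives \eqref{remainder}.
\end{proof}

\subsection{Minimality of the wall}

\begin{proof}[Proof of Theorem~\ref{thm:hermite}]
Since $w_n(X_n)=e_n(h)$, formula \eqref{value} is contained in Lemma~\ref{lem:1d}. Let $X$ consist of distinct points. By \eqref{avV} and \eqref{avQ},
\begin{equation}\label{excess}
\Ex(X):=w_n(X)-w_n(X_n)=\int_\R D(t(s))\,p_1(s)\,ds ,
\end{equation}
and this is non-negative by \eqref{remainder}.

Since $|k_i|\leq\sqrt2$, formula \eqref{remainder} also gives $D(t)\geq n\,\#\{i:|t_i|\geq3\}$. If $a_i\neq0$, then $|b_i+sa_i|\geq3$ on at least one of the half-lines $\{\pm s\geq3/|a_i|\}$. As $p_1(s)\geq1/(2\pi s^4)$ for $|s|\geq1$, the integral of $p_1$ over this half-line is at least $c\min\{|a_i|,1\}^3$. This proves \eqref{cubic}.

If $\Ex(X)=0$, then all the $a_i$ vanish by \eqref{cubic}. Thus $D(b)=0$, and $b$ is a rearrangement of $h$ by \eqref{remainder}.
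\end{proof}

\begin{remark}[The semi-circle law]\label{rmk:MRS}
Since $\sum_{k\leq n}k\log k=\frac{n(n+1)}2\log n-\frac{n^2}4+O(\log n)$, formula \eqref{value} gives
\begin{equation}\label{expansion}
w_n(X_n)=n^2I(m_1)-n\log n-\frac{1+\log2}2\,n+O(\log n).
\end{equation}
Let $I(\mu)<+\infty$. We integrate \eqref{cubic} with respect to $\mu^{\otimes n}$, divide by $n^2$, and let $n\to\infty$. The result is
$$
I(\mu)-I(m_1)\geq c\int\min\{|x_1|,1\}^3\,d\mu(x).
$$
So $m_1$ minimises $I$, and every minimiser lies on the axis, where uniqueness is classical. The measures $\mu_\tau$ of Section~\ref{sec:upper} show that the exponent $3$ cannot be lowered.
\end{remark}

\subsection{The periodic wall}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
For $t\in\R^n$ let $M(t)$ be the Vandermonde matrix with entries $e^{\ii mt_j}$, where $1\leq j\leq n$ and $0\leq m\leq n-1$. By Hadamard's inequality,
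$$
\prod_{i\neq j}\Big|2\sin\frac{t_{ij}}2\Big|=|\det M(t)|^2\leq n^n .
$$
Equality holds if and only if the rows of $M(t)$ are orthogonal, that is, if and only if the $t_j$ are equally spaced modulo $2\pi$. By \eqref{avper},
$$
\sum_{i\neq j}\Vp_\alpha(x^i-x^j)=-\int_\R\log|\det M(t(s))|^2\,p_\alpha(s)\,ds\geq-n\log n .
$$
If equality holds, then $b_{ij}+sa_{ij}\in\frac{2\pi}n\Z$ for a.e.\ $s$, which forces $a_{ij}=0$ for all $i,j$. When all the $a_{ij}$ vanish, $|\det M(t(s))|=|\det M(b)|$, so equality holds exactly when the $b_j$ are equally spaced.
\end{proof}

\section{General confinements: Discrete and continuum walls}\label{sec:3}

In this section $W$, $E$ and $Q$ are as in Theorem~\ref{thm:general}.

\subsection{Euler--Lagrange conditions}
The substitution $s=\tan\theta$ in \eqref{W} gives $W=-\log|\cdot|+\kappa$, where
$$
\kappa(x)=\int_{-\pi/2}^{\pi/2}\Big(\log\cos\theta-\log\frac{|x_1\sin\theta+x_2\cos\theta|}{|x|}\Big)\psi(\theta)\,d\theta
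$$
and $\psi(\theta)=(1+s^2)\rho(s)$ is bounded. Thus $\kappa$ is even, $0$-homogeneous and bounded. It is continuous away from the origin, by the continuity of translations in $L^1$. The function
$$
K(x,y):=W(x-y)+\tfrac12Q(x)+\tfrac12Q(y)
$$
is therefore lower semicontinuous, and
\begin{equation}\label{coercive}
K(x,y)\geq\omega(x)+\omega(y),\qquad\omega(x):=\tfrac12Q(x)-\log(1+|x|)-\sup|\kappa| .
\end{equation}
Here $\omega$ is bounded from below and tends to $+\infty$ at infinity. The precise meaning of $I^Q$ is $I^Q(\mu)=\iint K\,d\mu\,d\mu$, and we have
\begin{equation}\label{wK}
w_n^Q(X)=\sum_{i\neq j}K(x^i,x^j)+\sum_iQ(x^i).
\end{equation}

We use the following standard facts (see \cite[Section~2]{Mo}, where only the boundedness and lower semicontinuity of $\kappa$ are needed). The functional $I^Q$ has a minimiser. Every minimiser $\mu$ has finite energy and compact support, and there is a constant $\lambda$ such that $2W\ast\mu+Q=\lambda$ holds $\mu$-a.e., while $2W\ast\mu+Q\geq\lambda$ outside a set of zero logarithmic capacity. Since a discrete configuration could sit in the exceptional set, we first show that this set is empty.

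\begin{lemma}\label{lem:EL}
Let $\mu$ be a minimiser of $I^Q$. Then $2W\ast\mu+Q\geq\lambda$ at every point of $E$, with equality at every point of $\supp\mu$.
\end{lemma}

\begin{proof}
Set $\Phi:=2W\ast\mu+Q$ and $v:=\log|\cdot|\ast\mu$. As $\mu$ has no atoms, $\kappa\ast\mu$ is continuous. So on $E$ the function $\Phi$ is the sum of $-2v$ and a continuous function, and $v$ is subharmonic. In particular $\Phi$ is lower semicontinuous, and $Z:=\{x\in E:\Phi(x)<\lambda\}$ is a polar $F_\sigma$ set.

We recall from \cite[Section~3.8]{Ra} that a polar $F_\sigma$ set is thin at every point, that a connected set with more than one point is non-thin at each of its points, and that the union of two sets which are thin at $x$ is thin at $x$. Hence $E\setminus Z$ is non-thin at every $x\in E$. By definition, this gives points $y^m\in E\setminus Z$ with $y^m\to x$ and $v(y^m)\to v(x)$. Therefore $\Phi(x)=\lim_m\Phi(y^m)\geq\lambda$.

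Finally, $\Phi=\lambda$ on a dense subset of $\supp\mu$, so $\Phi\leq\lambda$ on $\supp\mu$ by lower semicontinuity.
\end{proof}

\subsection{Equivalence of the two problems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
After a translation, $\ell$ is the vertical axis. Clearly (ii) implies (iii). In Steps~1--3 we assume (i), and we prove (ii) and the last assertion. In Step~4 we show that (iii) implies (i).\smallskip

\noindent\textit{Step~1: An effective one-dimensional confinement.}
Let $\mu=\delta_0\otimes\nu$ be a minimiser of $I^Q$, and let $\Sigma:=\supp\nu$, a compact subset of $\R$. Define
$$
q(z):=\lambda+2\int_\Sigma\log|z-r|\,d\nu(r),\qquad z\in\C .
$$
By \eqref{W} and Fubini's theorem, $\lambda-2(W\ast\mu)(x)=\int q(x_2+sx_1)\rho(s)\,ds$. Lemma~\ref{lem:EL} thus reads
\begin{align}
Q(x)&\geq\int_\R q(x_2+sx_1)\,\rho(s)\,ds&&\text{for every }x\in E,\label{Qq1}\\
Q(0,t)&=q(t)&&\text{for every }t\in\Sigma.\label{Qq2}
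\end{align}
These two relations will replace \eqref{avQ}.

By \eqref{Qq2} the restriction of $q$ to $\Sigma$ is finite and continuous. A logarithmic potential with this property is continuous on $\C$, by the continuity principle \cite[Section~3.1]{Ra}. Moreover, $q$ is harmonic in $\C\setminus\Sigma$, and $q(z)=2\log|z|+O(1)$ at infinity.\smallskip

\noindent\textit{Step~2: The minimisers for $q$ lie in $\Sigma$.}
Here we use the classical argument that locates weighted Fekete points (see \cite[Chapter~III]{ST}). For $t\in\C^n$ set
$$
e_n^q(t):=-\sum_{i\neq j}\log|t_{ij}|+n\sum_iq(t_i).
$$
Since $|t_{ij}|\leq(1+|t_i|)(1+|t_j|)$, we have $e_n^q(t)\geq2\sum_i\log(1+|t_i|)-C_n$ for some constant $C_n$. Being lower semicontinuous, $e_n^q$ attains its minimum over $\C^n$.

We claim that every minimiser $t^*$ belongs to $\Sigma^n$. Suppose, for instance, that $t_1^*\notin\Sigma$. The function
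$$
u(z):=2\sum_{j\geq2}\log|z-t_j^*|-nq(z)
$$
is subharmonic in the connected open set $\C\setminus\Sigma$, and it attains its maximum at $t_1^*$. Hence it is constant there. This is impossible, because $u(z)=-2\log|z|+O(1)$ at infinity.\smallskip

\noindent\textit{Step~3: Projection.}
Let $t^*$ minimise $e_n^q$, and let $X^*:=((0,t_1^*),\dots,(0,t_n^*))$. By Step~2 and \eqref{Qq2}, we have $X^*\in E^n$ and $w_n^Q(X^*)=e_n^q(t^*)$. For every $X\in E^n$ with distinct points, \eqref{W} and \eqref{Qq1} give
$$
w_n^Q(X)\geq\int_\R e_n^q(t(s))\,\rho(s)\,ds\geq e_n^q(t^*)=w_n^Q(X^*).
$$
This proves (ii).

If $X$ is also a minimiser, then $t(s)$ minimises $e_n^q$ for $\rho\,ds$-a.e.\ $s$. By Step~2, $b_i+sa_i\in\Sigma$ for all such $s$ and all $i$. If $\rho$ has unbounded support, the boundedness of $\Sigma$ forces $a_i=0$ for every $i$.\smallskip

\noindent\textit{Step~4: Passage to the limit.}
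Assume (iii). Along the corresponding sequence of $n$, let $(x^1,\dots,x^n)$ be a minimiser lying on $\ell$, and let $\mu_n:=\frac1n\sum_i\delta_{x^i}$. Let $\mu$ be any minimiser of $I^Q$. Integrating \eqref{wK} with respect to $\mu^{\otimes n}$, we find
$$
\min w_n^Q\leq n(n-1)I^Q(\mu)+n\int Q\,d\mu .
$$
Since $Q$ is bounded from below, it follows that
$$
\limsup_{n}\frac1{n^2}\sum_{i\neq j}K(x^i,x^j)\leq I^Q(\mu).
$$
By \eqref{coercive} the integrals $\int\omega\,d\mu_n$ are bounded. So a subsequence of $(\mu_n)$ converges narrowly to a probability measure $\mu_\infty$, which is supported on $\ell$. For every $M>0$,
$$
\iint\min\{K,M\}\,d\mu_n\,d\mu_n\leq\frac1{n^2}\sum_{i\neq j}K(x^i,x^j)+\frac Mn .
$$
We let $n\to\infty$, using lower semicontinuity, and then $M\to\infty$. This gives $I^Q(\mu_\infty)\leq I^Q(\mu)$, and (i) follows.
\end{proof}

\begin{remark}[A sign condition is needed]\label{rmk:sign}
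Take $W=V_4$ and $E=E_0\cup E_1$, where $E_0=\{0\}\times[-2,2]$ and $E_1=\{4\}\times[-1,1]$. Let $Q=0$ on $E_0$ and $Q=-\log2$ on $E_1$. The two segments have capacities $1$ and $\frac12$, and $V_4(x-y)\geq\frac{64}{25}-\log5>\log2$ for $x\in E_0$, $y\in E_1$. A measure with mass $m$ on $E_1$ therefore has energy at least
$$
\big(m^2+2m(1-m)-m\big)\log2\geq0 .
$$
The equilibrium measure of $E_0$ has energy $0$, so (i) holds for the vertical axis. However, shrinking a configuration in $E_0$ by a factor $2$ and moving it to $E_1$ changes $w_n^Q$ by $(n(n-1)-n^2)\log2<0$. So (iii) fails for the vertical axis.
\end{remark}

\subsection{Power-law confinements}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
The minimiser of $I^Q$ is unique, since the interaction energy is strictly convex on compactly supported probability measures of finite energy \cite[Theorem~1.1]{MRS}.

Let $\gamma\leq2$. By \eqref{avQ} and Jensen's inequality, $|x|^\gamma\geq\int|x_2+sx_1|^\gamma p_1(s)\,ds$. Together with \eqref{avV}, this shows that $w_n^Q(X)$ is at least the average of the energies of the projections of $X$ onto the axis. So condition (ii) holds, and Theorem~\ref{thm:general} gives the claim.

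Let $\gamma>2$. A minimiser lying on a vertical line must lie on the axis, as otherwise a horizontal translation would lower its energy. By Theorem~\ref{thm:general} it is then enough to exclude that $I^Q$ has a minimiser of the form $\delta_0\otimes\nu$.

If it had one, $\nu$ would be the equilibrium measure on $\R$ for the even convex field $|t|^\gamma$, so its support would be an interval $[-r,r]$ with $r>0$ (see \cite[Chapter~IV]{ST}). By \eqref{Qq2}, $q(t)=|t|^\gamma$ on $[-r,r]$. Outside this interval $q$ increases with $|t|$, so $q\geq0$ on $\R$. Choosing $x=(a,0)$ with $a>0$ in \eqref{Qq1}, we get
$$
a^\gamma\geq a^\gamma\int_{|s|\leq r/a}|s|^\gamma p_1(s)\,ds .
$$
Dividing by $a^\gamma$ and letting $a\to0^+$ gives $\int|s|^\gamma p_1\,ds\leq1$. Since $\int s^2p_1\,ds=1$ and $\gamma>2$, this contradicts the strict Jensen inequality.
\end{proof}

\section{The critical strength of the anisotropy}\label{sec:4}

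In this section $c$ and $C$ denote positive universal constants, which may change from line to line. For a configuration $X$ of distinct points, let $\Ex(X)$ be as in \eqref{excess}, and set
$$
A(X):=\sum_{i\neq j}\frac{a_{ij}^2}{a_{ij}^2+b_{ij}^2},\qquad
\e_n:=\inf\Big\{\frac{\Ex(X)}{A(X)}:\ A(X)>0\Big\}.
$$
Then
\begin{equation}\label{split}
w_{n,\alpha}(X)-w_{n,\alpha}(X_n)=\Ex(X)-(1-\alpha)A(X),
\end{equation}
so our task is to show that $\e_n$ is of order $n^{-2/3}$.

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
For every $n\geq2$ and every configuration $X$ of distinct points, $A(X)\leq Cn^{2/3}\Ex(X)$.
\end{lemma}

\begin{proof}
All pairs $(i,j)$ below are ordered, with $i\neq j$. We call a pair \emph{flat} if $|a_{ij}|>|b_{ij}|$. Let $\delta:=n^{-1/3}$, and let $N_1$ and $N_2$ be the numbers of flat pairs with $|a_{ij}|\leq\delta$ and with $|a_{ij}|>\delta$, respectively.

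For $s$ such that $t(s)$ has distinct entries, let $k(s)$ be the rearrangement of $h$ ordered like $t(s)$. We call a pair \emph{compressed at $s$} if $|t_{ij}(s)|\leq\frac12|k_{ij}(s)|$. Since $\phi\geq\phi(\frac12)>\frac16$ on $(0,\frac12]$, formula \eqref{remainder} gives
\begin{equation}\label{compressed}
\#\{\text{pairs compressed at }s\}\leq6D(t(s)).
\end{equation}

\noindent\textit{Step~1: Short flat pairs.}
Let $(i,j)$ be flat, with $|a_{ij}|\leq\delta$. The two projections collide at $s_0:=-b_{ij}/a_{ij}\in(-1,1)$. If $|s-s_0|\leq\frac12n^{-2/3}$, then by \eqref{spacing}
$$
|t_{ij}(s)|=|a_{ij}|\,|s-s_0|\leq\frac1{2n}\leq\frac12|k_{ij}(s)| .
$$
So the pair is compressed for a.e.\ $s$ in a subinterval of $[-2,2]$ of length $n^{-2/3}$. Integrating \eqref{compressed} against $p_1$, we obtain
\begin{equation}\label{N1}
N_1\leq Cn^{2/3}\Ex(X).
\end{equation}

\noindent\textit{Step~2: Long flat pairs.}
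Since $\int_{-1}^1p_1\,ds>\frac12$, we can fix $s\in[-1,1]$ such that $t(s)$ has distinct entries and $D(t(s))\leq2\Ex(X)$. By \eqref{compressed}, at most $12\Ex(X)$ pairs are compressed at $s$.

Consider a flat pair with $|a_{ij}|>\delta$ which is not compressed at $s$. At the cost of a factor $2$ in the count, we may assume that $|a_i|\geq|a_j|$. Then $|a_i|>\delta/2$, and
$$
|k_{ij}(s)|<2|t_{ij}(s)|\leq4|a_{ij}|\leq8|a_i| .
$$
For a given $i$, by \eqref{spacing} there are at most $\min\{16n|a_i|,n\}$ indices $j\neq i$ with this property. Therefore
$$
N_2\leq12\Ex(X)+32n\sum_{i:\,|a_i|>\delta/2}\min\{|a_i|,1\}
\leq12\Ex(X)+\frac{128\,n}{\delta^2}\sum_i\min\{|a_i|,1\}^3 .
$$
By \eqref{cubic} we conclude that
\begin{equation}\label{N2}
N_2\leq Cn^{2/3}\Ex(X).
\end{equation}

\noindent\textit{Step~3: The remaining pairs.}
Let $X'$ be the configuration with points $(a_i/2,b_i)$. By Theorem~\ref{thm:hermite} we have $w_n(X')\geq w_n(X_n)$, so
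\begin{equation}\label{squeeze}
\Ex(X)\geq w_n(X)-w_n(X')\geq\sum_{i\neq j}\big(V(a_{ij},b_{ij})-V(a_{ij}/2,b_{ij})\big).
\end{equation}
By \eqref{Valpha}, each term of this sum is at least $-\log2$. If the pair is not flat, the term equals $g(u)-g(u/2)$, where $u=|a_{ij}/b_{ij}|\leq1$ and
$$
g(u):=\frac{u^2}{1+u^2}-\frac12\log(1+u^2),\qquad g'(u)=\frac{u(1-u^2)}{(1+u^2)^2}.
$$
We have $g'\geq0$ on $[0,1]$, and $g'(v)\geq v/6$ for $v\in[0,\frac34]$. Hence
$$
g(u)-g(u/2)\geq\int_{u/2}^{3u/4}\frac v6\,dv\geq c\,\frac{a_{ij}^2}{a_{ij}^2+b_{ij}^2}.
$$
By \eqref{squeeze}, the pairs that are not flat contribute at most $C(\Ex(X)+N_1+N_2)$ to $A(X)$. The flat pairs contribute at most $N_1+N_2$. The lemma now follows from \eqref{N1} and \eqref{N2}.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

\begin{lemma}\label{lem:upper}
For every $n\geq2$ we have $\e_n\leq\min\{1,Cn^{-2/3}\}$.
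\end{lemma}

\begin{proof}
The Hermite wall rotated by a right angle satisfies $\Ex=A=n(n-1)$. Thus $\e_n\leq1$, and we may assume that $n\geq8$.\smallskip

\noindent\textit{Step~1: A double wall.}
For $0<\tau\leq1$ let $\mu_\tau$ be the image of the measure $\frac1\pi\sin^2\theta\,d\theta$ on $[0,2\pi)$ under the map $\theta\mapsto\sqrt2\,(\tau\sin\theta,\cos\theta)$. It is a probability measure on an ellipse of length at most $2\sqrt2\,\pi$, and
\begin{equation}\label{moment}
\int|x|^2\,d\mu_\tau=\frac12+\frac32\tau^2 .
\end{equation}
On this ellipse $x_2+sx_1=R\cos(\theta-\beta)$, where $\tan\beta=s\tau$ and $R^2=2(1+s^2\tau^2)$. We use the expansion
$$
-\log|\cos\theta-\cos\theta'|=\log2+\sum_{m\geq1}\frac2m\cos m\theta\cos m\theta' .
$$
The integral $\frac1\pi\int_0^{2\pi}\cos(m(\theta-\beta))\sin^2\theta\,d\theta$ equals $-\frac12\cos2\beta$ for $m=2$, and vanishes for the other $m\geq1$. So the image of $\mu_\tau$ under $x\mapsto x_2+sx_1$ has logarithmic energy
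$$
\log\frac2R+\frac14\cos^22\beta=\frac14+\frac12\log2-\Lambda(s\tau),\qquad
\Lambda(\sigma):=\frac12\log(1+\sigma^2)+\frac{\sigma^2}{(1+\sigma^2)^2}.
$$
By the Poisson formula,
$$
\int_\R\frac12\log(1+s^2\tau^2)\,P_y(s)\,ds=\log(1+y\tau),\qquad\int_\R\frac{P_y(s)}{1+s^2\tau^2}\,ds=\frac1{1+y\tau}.
$$
Applying $-\frac12\tau\partial_\tau$ to the second identity and adding the first, we find
$$
\int_\R\Lambda(s\tau)P_y(s)\,ds=F(y\tau),\qquad F(\tau):=\log(1+\tau)+\frac{\tau}{2(1+\tau)^2}.
$$
By \eqref{palpha} and \eqref{avV}, for $|\alpha|\leq1$ we get
\begin{equation}\label{energytau}
\iint V_\alpha(x-x')\,d\mu_\tau(x)\,d\mu_\tau(x')=\frac14+\frac12\log2-F(\tau)+\alpha\tau F'(\tau).
\end{equation}
Now $F(\tau)=\frac32\tau-\frac32\tau^2+O(\tau^3)$, so that $\tau F'(\tau)-F(\tau)=-\frac32\tau^2+O(\tau^3)$. Moreover,
$$
F'(\tau)=\frac1{1+\tau}+\frac{1-\tau}{2(1+\tau)^3}\geq\frac12\qquad\text{for }0<\tau\leq 1.
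$$
From \eqref{moment} and \eqref{energytau} we deduce that
\begin{equation}\label{competitor}
I(\mu_\tau)\leq I(m_1)+C\tau^3,\qquad\iint\frac{(x_1-x_1')^2}{|x-x'|^2}\,d\mu_\tau(x)\,d\mu_\tau(x')\geq\frac\tau2 .
\end{equation}

\noindent\textit{Step~2: Discretisation.}
Let $\tau=n^{-1/3}$. We use the standard device of sampling one point from each cell of an equal-mass partition. Divide the ellipse into $n$ arcs of $\mu_\tau$-measure $1/n$, with lengths $L_1,\dots,L_n$, and let $\sigma_i$ be the restriction of $n\mu_\tau$ to the $i$-th arc. Choose the points $x^i$ independently, with laws $\sigma_i$. They are almost surely distinct.

We have $V(x-x')\geq-\log L_i$ for $x,x'$ in the $i$-th arc. By the concavity of the logarithm, the expected energy satisfies
$$
\mathbb E\,w_n(X)=n^2I(\mu_\tau)-\sum_i\iint V(x-x')\,d\sigma_i(x)\,d\sigma_i(x')\leq n^2I(\mu_\tau)+n\log\frac{2\sqrt2\,\pi}n .
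$$
By \eqref{competitor} and \eqref{expansion} this gives $\mathbb E\,\Ex(X)\leq Cn$. In the same way,
$$
\mathbb E\,A(X)\geq\frac{n^2\tau}2-n\geq\frac14n^{5/3}.
$$
Taking expectations in the inequality $\e_nA(X)\leq\Ex(X)$, we obtain $\e_n\leq Cn^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Set $\alpha_n:=1-\e_n$. The bounds on $\alpha_n$ follow from Lemmas~\ref{lem:lower} and~\ref{lem:upper}.

Let $\alpha>\alpha_n$. If $A(X)>0$, the right-hand side of \eqref{split} is at least $(\alpha-\alpha_n)A(X)>0$. If $A(X)=0$, it equals $\Ex(X)$, which by Theorem~\ref{thm:hermite} is positive unless $X$ is the Hermite wall.

Let $\alpha<\alpha_n$. By the definition of $\e_n$, the right-hand side of \eqref{split} is negative for some $X$. It is non-negative for every $X$ lying on a vertical line, since then $A(X)=0$. Hence no such configuration is a minimiser.
\end{proof}

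\end{document}
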